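# Large time behaviour of viscosity solutions of parabolic equations with Neumann boundary conditions: local ellipticity and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract:** Hu and Madec proved that the solution of a semilinear Neumann problem approaches $\lambda T+v+L$ exponentially fast, where $(v,\lambda)$ solves the ergodic problem and $L$ is a constant. They assume a convex domain, a constant diffusion matrix and a Lipschitz nonlinearity. We remove all three assumptions, and allow the equation and the boundary condition to be fully nonlinear. When $v$ is of class $C^2$, uniform ellipticity and continuity in the gradient are needed only near $v$, with no growth condition and no a priori estimate. The Lipschitz condition is replaced by the Osgood condition, which we show to be necessary. For every Osgood modulus we obtain an explicit rate, and we prove that its form is optimal.

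## 1 Introduction

We study, as $t\to+\infty$, the continuous viscosity solutions of

$$
\begin{cases}
\partial_t u=F(x,\nabla u,\nabla^2u), & (t,x)\in(0,\infty)\times G,\\
\Gamma(x,\nabla u)=0, & (t,x)\in(0,\infty)\times\partial G,\\
u(0,x)=h(x), & x\in\overline G,
\end{cases}\tag{1.1}
$$

where $G\subset\mathbb R^d$ is a bounded domain with outward normal $n$. The associated ergodic problem is

$$
F(x,\nabla v,\nabla^2v)=\lambda\ \text{ in }G,\qquad \Gamma(x,\nabla v)=0\ \text{ on }\partial G. \tag{1.2}
$$

The model is the semilinear Neumann problem

$$
F=\tfrac12\operatorname{Tr}(\sigma\sigma^{T}X)+\langle b(x),p\rangle+f(x,p\sigma),\qquad \Gamma=\langle p,n(x)\rangle-g(x). \tag{1.3}
$$

In [6], Benachour and Dabuleanu prove convergence to a constant for $\partial_tu=\Delta u+a|\nabla u|^\gamma$ with zero Neumann data. Barles and Da Lio [5] study ergodic problems for fully nonlinear uniformly elliptic equations with nonlinear Neumann conditions. Da Lio [12] proves convergence in that setting, without a rate.

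In [14], Hu and Madec adapt the ergodic BSDE method of [15] to (1.3) and obtain

$$
|u(T,x)-\lambda T-v(x)-L|\le Ce^{-\eta T}. \tag{1.4}
$$

They need $G$ convex, $\sigma$ constant and invertible, and $f$ globally Lipschitz in its second variable. Hu and Lemonnier [13] allow a variable $\sigma$, but in the whole space.

For geometric flows, Huang and Ye [16] deduce convergence to a translating solution from bounds on the derivatives of $u$ that are uniform in time. Abedin and Kitagawa [1] combine such bounds with a Harnack inequality to get an exponential rate for the optimal transport flow.

We now describe our result. Let $\omega$ be a modulus of continuity of $F$ in the gradient variable, satisfying the Osgood condition

$$
\int_0^1\frac{dq}{\omega(q)}=+\infty. \tag{1.5}
$$

For $A>0$, define $\Theta_A:(0,1]\to(0,1)$ and $R_A:[0,\infty)\to(0,1]$ by

$$
\int_{\Theta_A(s)}^{s}\frac{dq}{\omega(q)}=A,\qquad \int_{R_A(t)}^1\frac{ds}{\Theta_A(s)}=t. \tag{1.6}
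$$

Theorem 4.2 states that

$$
|u(T,x)-\lambda T-v(x)-L|\le R_A(T-T_0)\qquad\text{for }T\ge T_0=1+C\operatorname{osc}(h-v),
$$

where $A$ depends only on $G$ and the ellipticity constants. Two examples are:

- If $\omega(q)=Kq$, then $R_A(t)=e^{-\eta t}$ with $\eta=e^{-AK}$.
- If $\omega(q)=Kq\log(e/q)$ on $[0,1]$, then $R_A(t)$ is of order $t^{-1/(e^{AK}-1)}$.

The paper makes three contributions.

1. Estimate (1.4) holds on non-convex domains, for variable $\sigma$, and for Bellman–Isaacs equations. The exponent does not depend on the boundary condition.
2. If (1.2) has a $C^2$ solution, the structure conditions are needed only near that solution. Every continuous viscosity solution is then attracted to it, whatever the size of $h$, the growth of $F$, or the degeneracy of $F$ elsewhere.
3. We determine the continuity in the gradient that is required (Theorem 4.8). Over the class of equations with modulus $\omega$, convergence to a unique profile holds if and only if (1.5) holds. It is exponential throughout the class if and only if $\omega(q)=O(q)$. The rate $R_A$ is optimal up to the value of $A$, a constant factor and an affine change of time.

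For uniformly parabolic equations with Lipschitz structure, the Harnack inequality makes an exponential rate natural. The main novelty, to our knowledge, lies in points 2 and 3.

The method is analytic. We show that the oscillation of $u-\lambda t-v$ drops by a definite amount in each unit of time, using only test functions with small derivatives. Two ideas are borrowed. The first is the Krylov–Safonov growth lemma [18], in the small perturbation form of Savin [19] and Y. Wang [20]. We prove the version we need by their contact set method. The second is to chain estimates at the intrinsic scale $q/\omega(q)$, as in the interior Harnack inequalities of Julin [17], Arya [2] and Arya–Julin [3].

Section 2 fixes the notation, and Section 3 contains the hypotheses and the basic lemmas. Section 4 proves the convergence theorem and its optimality. Section 5 treats a control problem.

## 2 Notations

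We write $B(y,r)$ for an open ball and $B_r=B(0,r)$. For a symmetric matrix, $|X|$ is the operator norm. For a set, $|E|$ is the Lebesgue measure. For a function on $\overline G$, $\|\cdot\|$ is the supremum norm and $\operatorname{osc}=\max-\min$.

Fix $0<\nu\le\Lambda$. If $X$ has eigenvalues $e_i$, the Pucci operators are

$$
\mathcal M^-(X)=\nu\sum e_i^+-\Lambda\sum e_i^-,\qquad \mathcal M^+(X)=-\mathcal M^-(-X).
$$

The operator $\mathcal M^-$ is superadditive, and $|\mathcal M^-(X)|\le d\Lambda|X|$. A constant is *universal* if it depends only on $d,\nu,\Lambda$.

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, normalized by $\omega(q)\ge q$ on $[0,1]$. Then $\omega$ is subadditive and $q/\omega(q)$ is nondecreasing. Hence

$$
\int_{q'}^{q}\frac{d\xi}{\omega(\xi)}\le\frac q{\omega(q)}\log\frac q{q'},\qquad 0<q'\le q. \tag{2.1}
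$$

Under (1.5), $\Theta_A$ is continuous and increasing, $\Theta_A(s)<s$, and $R_A$ decreases to $0$ with $R_A'=-\Theta_A(R_A)$. We set $\Theta_A(0)=0$.

Boundary conditions are understood in the viscosity sense [11]. Thus $u$ is a subsolution if, at each local maximum $(t,x)\in(0,\infty)\times\overline G$ of $u-\phi$ with $\phi\in C^2$, either $\partial_t\phi\le F(x,\nabla\phi,\nabla^2\phi)$, or $x\in\partial G$ and $\Gamma(x,\nabla\phi)\le0$. Supersolutions are defined symmetrically. Solutions are continuous on $[0,\infty)\times\overline G$. A pair $(v,\lambda)$ solves (1.2) when $\lambda t+v$ solves (1.1) with $h=v$.

## 3 Preliminaries

### 3.1 The parabolic PDE

The first hypothesis is in force throughout.

**Hypothesis 3.1.** The set $G$ is bounded, open and connected, with $C^2$ boundary. The functions $F$ and $\Gamma$ are continuous, and $F$ is nondecreasing in the matrix variable.

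We fix a nonnegative $\zeta\in C^2(\overline G)$ with $\nabla\zeta=n$ on $\partial G$. Our structure condition is

$$
\mathcal M^-(Y)-\omega(|q|)\le F(x,p+q,X+Y)-F(x,p,X)\le\mathcal M^+(Y)+\omega(|q|). \tag{3.1}
$$

We impose it in one of two ways.

**Hypothesis 3.2 (Local case).** Problem (1.2) has a classical solution $(v,\lambda)$ with $v\in C^2(\overline G)$, and for some $\delta>0$:

1. (3.1) holds for $x\in\overline G$, $p=\nabla v(x)$, $X=\nabla^2v(x)$ and $|q|,|Y|\le\delta$.
2. $\Gamma(x,\nabla v-sn)<0<\Gamma(x,\nabla v+sn)$ on $\partial G$ for $0<s\le\delta$.

**Hypothesis 3.3 (Global case).**

1. (3.1) holds for all $x,p,q,X,Y$.
2. $\Gamma$ is Lipschitz in $p$, uniformly in $x$. For some $\kappa>0$, $\Gamma(x,p+sn)-\Gamma(x,p)\ge\kappa s$ for all $x\in\partial G$, all $p$ and all $s\ge0$.
3. The comparison principle holds for (1.1), and a solution exists for every $h\in C(\overline G)$.

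In the global case we set $\delta=1$. The next lemma shows that this case contains the setting of [14].

**Lemma 3.1.** *Hypothesis 3.3 holds if $\Gamma=\langle p,n\rangle-g$ with $g$ continuous, and*

$$
F(x,p,X)=\inf_i\sup_j\Big\{\tfrac12\operatorname{Tr}\big(\sigma_{ij}\sigma_{ij}^T(x)X\big)+H_{ij}(x,p)\Big\},
$$

*where, uniformly in the indices, $\sigma_{ij}$ is Lipschitz, $2\nu I\le\sigma_{ij}\sigma_{ij}^T\le2\Lambda I$, $H_{ij}(\cdot,0)$ is bounded, and*

$$
|H_{ij}(x,p)-H_{ij}(x,p')|\le\omega(|p-p'|),\qquad |H_{ij}(x,p)-H_{ij}(y,p)|\le m\big((1+|p|)|x-y|\big)
$$

*with $m(0^+)=0$.*

*Proof.* Items 1 and 2 are immediate. Item 3 is classical (see [11, Section 7] and [4]), and we recall the argument.

Let $u$ and $u'$ be a semicontinuous subsolution and supersolution, ordered at time $0$. Suppose that $u>u'$ somewhere before time $T$. For small $\gamma>0$ and all small $\beta>0$, the function $u-u'-2\beta\zeta-\gamma/(T-t)$ has a positive maximum at some $(t_0,z)$ with $t_0>0$. Put $p_0=g(z)n(z)$ if $z\in\partial G$, and $p_0=0$ otherwise. Maximize

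$$
\begin{aligned}
u(t,x)-u'(s,y)&-\frac\alpha2\big(|x-y|^2+(t-s)^2\big)-\langle p_0,x-y\rangle\\
&-\beta\zeta(x)-\beta\zeta(y)-|x-z|^4-(t-t_0)^2-\frac\gamma{T-t}.
\end{aligned}
$$

As $\alpha\to\infty$, both maximizing points tend to $(t_0,z)$, and $\alpha|x-y|^2\to0$.

We have $\langle n(x),x-y\rangle\ge-C|x-y|^2$ for $x\in\partial G$ and $y\in\overline G$. So at boundary points, $\Gamma\ge\beta+o(1)$ for the test function of $u$, and $\Gamma\le-\beta+o(1)$ for that of $u'$. Both interior inequalities therefore hold. The Crandall–Ishii lemma [11, Theorem 3.2] gives $\gamma/T^2\le C\beta+\omega(C\beta)$ in the limit, which is false for small $\beta$.

For $h\in C^2(\overline G)$, existence follows by Perron's method with the barriers $h\pm(\zeta_\varepsilon+C_\varepsilon t)$. Here $\zeta_\varepsilon\in C^2(\overline G)$ satisfies $0\le\zeta_\varepsilon\le\varepsilon$ and $\partial_n\zeta_\varepsilon\ge|\partial_nh-g|$. Comparison and density give existence for continuous $h$. ∎

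### 3.2 The linearized inequalities

A test function $\phi$ is *inward* at $(t,x)$ if either $x\in G$, or $x\in\partial G$ and $\nabla\phi(t,x)=-sn(x)$ for some $s>0$.

**Definition 3.2.** A function $W\in C([0,\infty)\times\overline G)$ is an *upper function* if

$$
\partial_t\phi\ge\mathcal M^-(\nabla^2\phi)-\omega(|\nabla\phi|) \tag{3.2}
$$

at every local minimum of $W-\phi$ with $t>0$ at which $\phi$ is inward and $|\nabla\phi|,|\nabla^2\phi|\le\delta$. We write $w\in\mathcal S$ if both $w$ and $-w$ are upper functions.

**Lemma 3.3.** *In the local case, $u-\lambda t-v\in\mathcal S$ for every solution $u$. In the global case, $(u-u')/N\in\mathcal S$ for any two solutions $u,u'$, with any initial data, and any $N\ge1$.*

*Proof.* In the local case, test $u$ with $\lambda t+v\pm\phi$. Item 2 of Hypothesis 3.2 excludes the boundary alternative, and item 1 gives (3.2).

In the global case we prove (3.2) for $W=u-u'$ with no bound on the derivatives of $\phi$. This suffices, by symmetry and because $\omega(Nq)\le N\omega(q)$.

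Suppose that $u-u'-\phi$ has a local minimum equal to $0$ at $z_0$, that $\phi$ is inward there, and that (3.2) fails. Subtracting $|z-z_0|^4$ from $\phi$, we make the minimum strict. On a small relative neighbourhood $\mathcal N$ of $z_0$, (3.2) still fails. By item 2 of Hypothesis 3.3, we also have $\Gamma(x,p+\nabla\phi)\le\Gamma(x,p)$ for all $p$ at the points of $\mathcal N$ with $x\in\partial G$. Together with (3.1), this shows that $u'+\phi$ is a subsolution in $\mathcal N$.

We now use the bump construction of Perron's method. For small $c>0$, the function equal to $\max(u,u'+\phi+c)$ in $\mathcal N$ and to $u$ elsewhere is a continuous subsolution. It has the same initial value as $u$ and exceeds $u$ at $z_0$. This contradicts comparison. ∎

**Lemma 3.4.** *If $W$ is an upper function, then $t\mapsto\min_{\overline G}W(t,\cdot)$ is nondecreasing.*

*Proof.* Let $s<T$ and $\phi=-\beta\zeta-\gamma/(T-t)$. This function is inward everywhere. It violates (3.2) when $\beta$ is small compared with $\gamma$. So the minimum of $W-\phi$ on $[s,T)\times\overline G$ is attained at time $s$. Let $\beta\to0$, then $\gamma\to0$. ∎

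### 3.3 The barrier

Let $Q=[t_1,t_2]\times\overline B(y,r)$. We denote by $\Sigma(Q;\varepsilon,k)$ the set of continuous $V\ge0$ on $Q$ such that

$$\partial_t\phi\ge\mathcal M^-(\nabla^2\phi)-\varepsilon$$

at every interior local minimum of $V-\phi$ where $|\nabla\phi|,|\nabla^2\phi|\le k$. Such a function $V$ has three properties.

- **(P1)** Suppose that $|\nabla\phi|,|\nabla^2\phi|\le k$ and $\partial_t\phi<\mathcal M^-(\nabla^2\phi)-\varepsilon$ in $Q$, and that $\phi\le V$ on the parabolic boundary. Then $\phi\le V$ in $Q$. Indeed, $V-\phi+\gamma/(t_2-t)$ cannot have a negative minimum.
- **(P2)** If $P\le V$ is smooth and $|\partial_tP|,|\nabla P|,|\nabla^2P|\le a<k$, then $V-P\in\Sigma(Q;\varepsilon+(1+d\Lambda)a,k-a)$.
- **(P3)** For $0<\rho\le1$, the function $V(t_0+\rho^2t,x_0+\rho x)/(\varepsilon\rho^2)$ belongs to $\Sigma(\,\cdot\,;1,k/\varepsilon)$ on the rescaled cylinder.

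Fix $\theta\in C^2(\mathbb R)$ with $\theta=0$ on $(-\infty,0]$, $\theta(\xi)=\xi^3$ for small $\xi>0$, $\theta'>0$ on $(0,\frac12)$, and $\theta=1$ on $[\frac12,\infty)$. There is a universal $\beta>0$ such that

$$
\beta\theta\ge(13+2d\Lambda)\theta'-\nu(\theta'')^++\Lambda(\theta'')^-,
$$

because the right side is bounded, and is nonpositive near $0$.

Let $\psi(t,x)$ be continuous. Suppose that it is $C^2$ near $\{0\le\psi\le\frac12\}$, and that $|\nabla\psi|=1$, $|\nabla^2\psi|\le2$ and $\partial_t\psi\le13$ on that set. Put

$$
\phi_\psi=\frac{3e^{\beta(1-t)}}{\theta(1/4)}\,\theta(\psi)-2t,\qquad 0\le t\le1.
$$

By the superadditivity of $\mathcal M^-$, there is a universal $C_1\ge2$ such that

$$
\begin{gathered}
\partial_t\phi_\psi\le\mathcal M^-(\nabla^2\phi_\psi)-2,\qquad \phi_\psi,\ |\nabla\phi_\psi|,\ |\nabla^2\phi_\psi|\le C_1,\\
\phi_\psi\le0\ \text{ where }\psi\le0,\qquad \phi_\psi\ge1\ \text{ where }\psi\ge\tfrac14 .
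\end{gathered}\tag{3.3}
$$

**Lemma 3.5.** *If $V\in\Sigma([0,1]\times\overline B_{10};1,C_1)$ and $V(0,\cdot)\ge C_1$ on $B_1$, then $V(1,\cdot)\ge1$ on $\overline B_8$.*

*Proof.* Apply (P1) to $\phi_\psi$ with $\psi=1+8t-|x|$. ∎

## 4 Large time behaviour

### 4.1 First behaviour

**Theorem 4.1.** *Let $(v,\lambda)$ be the pair of Hypothesis 3.2, or any solution of (1.2) under Hypothesis 3.3. Let $u$ solve (1.1), and set $w=u-\lambda t-v$. Then the intervals $[\min w(t,\cdot),\max w(t,\cdot)]$ decrease with $t$. In particular,*

$$
\Big\|\frac{u(T,\cdot)}T-\lambda\Big\|\le\frac{\|h-v\|+\|v\|}{T}.
$$

*Proof.* By Lemma 3.3, $w\in\mathcal S$. Apply Lemma 3.4 to $\pm w$. ∎

### 4.2 Second and third behaviour

**Theorem 4.2.** *Suppose that $\omega$ satisfies (1.5), and that Hypothesis 3.2 or Hypothesis 3.3 is satisfied.*

1. *Problem (1.2) has a continuous viscosity solution $(v,\lambda)$, unique up to adding a constant to $v$.*

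2. *There are constants $A=A(G,\nu,\Lambda)$ and $C=C(G,\nu,\Lambda,\omega,\delta)$ with the following property. For every solution $u$ of (1.1), there is $L\in\mathbb R$ such that*
$$
\|u(T,\cdot)-\lambda T-v-L\|\le R_A(T-T_0)\qquad\text{for all }T\ge T_0:=1+C\operatorname{osc}(h-v). \tag{4.1}
$$

3. *If $\omega(q)=Kq$, the right side of (4.1) is $e^{-\eta(T-T_0)}$ with $\eta=e^{-AK}$. In the global case, the left side is then also at most $\operatorname{osc}(h-v)\,e^{1-\eta T}$ for all $T\ge0$.*

*Proof.* We use two propositions, which are proved in Section 4.3. The first is the growth lemma. Put $Q=[0,1]\times\overline B_3$ and $Q^-=[0,\frac14]\times\overline B_{1/8}$.

**Proposition 4.3.** *There is a universal $k_0\ge C_1$ with the following property. If $V\in\Sigma(Q;1,k_0)$ and $|\{V\ge k_0\}\cap Q^-|\ge\frac12|Q^-|$, then $V(1,\cdot)\ge1$ on $\overline B_{1/8}$.*

It leads to the key estimate, in which $w$ need not be small.

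**Proposition 4.4.** *Under (1.5), there are $A=A(G,\nu,\Lambda)$ and $q_*=q_*(G,\nu,\Lambda,\omega,\delta)\in(0,1]$ such that, for every $w\in\mathcal S$, the function $M(t)=\operatorname{osc}w(t,\cdot)$ satisfies*

$$
M(t+1)\le M(t)-\Theta_A\big(\min(M(t),q_*)\big),\qquad t\ge0.
$$

*Existence in the global case.* Let $S_t$ be the solution semigroup of (1.1). It commutes with the addition of constants, so it acts on the Banach space $C(\overline G)/\mathbb R$ with norm $\operatorname{osc}$. Define $\Xi(s)=s-\Theta_A(s)$ for $s\le q_*$, and $\Xi(s)=s\,\Xi(q_*)/q_*$ for $s\ge q_*$. Lemma 3.3 with $N=\max(1,\operatorname{osc}(h-h')/q_*)$ and Proposition 4.4 give

$$
\operatorname{osc}(S_1h-S_1h')\le\Xi\big(\operatorname{osc}(h-h')\big). \tag{4.2}
$$

The Boyd–Wong theorem [8] states that a self-map of a complete metric space has a unique fixed point if it satisfies such an inequality with $\Xi$ continuous and $\Xi(s)<s$ for $s>0$. Let $v$ represent the fixed point of $S_1$. Each $S_t$ commutes with $S_1$, so $S_tv=v+c(t)$. The function $c$ is continuous and additive. Hence $c(t)=\lambda t$, and $(v,\lambda)$ solves (1.2).

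*The rate.* In either case, let $w=u-\lambda t-v\in\mathcal S$. Let $j_0$ be the first integer with $M(j_0)\le q_*$. By Proposition 4.4, $j_0\le M(0)/\Theta_A(q_*)$. For $j\ge j_0$, as long as $M(j+1)>0$,

$$
\int_{M(j+1)}^{M(j)}\frac{ds}{\Theta_A(s)}\ge\frac{M(j)-M(j+1)}{\Theta_A(M(j))}\ge1.
$$

Thus $M(j)\le R_A(j-j_0)$. Since $M$ is nonincreasing, $M(T)\le R_A(T-T_0)$ with $C=1/\Theta_A(q_*)$. The nested intervals of Theorem 4.1 therefore shrink to a point $L$, and $\|w(T,\cdot)-L\|\le M(T)$. This proves (4.1).

*Conclusion.* If $(v',\lambda')$ also solves (1.2), apply (4.1) to $u=\lambda't+v'$. This gives $\lambda'=\lambda$ and $v'=v+L$. Finally, if $\omega(q)=Kq$, then $\Theta_A(s)=\eta s$ and $\Xi(s)=(1-\eta)s$. Item 3 follows from (1.6) and (4.2). ∎

**Remark 4.5.** In the local case, the existence of $u$ and of $v\in C^2$ is assumed. Nothing else about $u$ is used, not even uniqueness. Items 1 and 2 of Hypothesis 3.2 hold automatically, with a linear modulus, in the following situations.

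- The semilinear problem (1.3), with $\sigma(x)$ continuous and invertible, and $f$ locally Lipschitz in its second variable, uniformly in $x$, with arbitrary growth. For instance, take $\partial_tu=\Delta u+a(x)|\nabla u|^\gamma$ with zero Neumann data, $\gamma\ge1$, and $a$ continuous and possibly changing sign. Then $v=0$, so every solution converges exponentially to a constant.
- The mean curvature flow of graphs with prescribed contact angle. Here $F=\operatorname{Tr}X-\langle Xp,p\rangle/(1+|p|^2)$ and $\Gamma=\langle p,n\rangle-g(x)\sqrt{1+|p|^2}$, with $|g|<1$. On any domain that carries a translating solution in $C^2(\overline G)$, that solution attracts all solutions exponentially.

**Remark 4.6.** In the local case, the delay $T_0$ must be allowed to grow linearly with $\operatorname{osc}(h-v)$. Consider $\partial_tu=\partial_x(\arctan\partial_xu)$ on $(-1,1)$, with zero Neumann data and $h=c\sin(\pi x/2)$, $c>0$. The derivative of $\int_0^1u-\int_{-1}^0u$ is at least $-\pi$. Hence $\operatorname{osc}u(T,\cdot)\ge4c/\pi-\pi T$.

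### 4.3 Proofs of the propositions

We begin with a measure estimate of Alexandrov–Bakelman–Pucci type. For $(s,y)\in D:=[\frac14,\frac12]\times\overline B_{1/8}$, let

$$
P_{s,y}(t,x)=C_1\big(t-s-2|x-y|^2\big).
$$

Since $|x|^2\le2|x-y|^2+2|y|^2$,

$$
P_{s,y}(t,x)\ge0\quad\Longrightarrow\quad t\ge\tfrac14\ \text{ and }\ |x|^2<t. \tag{4.3}
$$

We say that $P$ *touches* $V$ at $(t,x)$ if $P(t,x)=V(t,x)$ and $P\le V$ at all points of the cylinder with time at most $t$.

**Lemma 4.7.** *There are universal $k_1\ge C_1$ and $c>0$ with the following property. Let $V\in\Sigma([0,1]\times\overline B_2;1,k_1)$ vanish at some point of $\{1\}\times\overline B_1$. Then the points $(t,x)$ with $t\le\frac{63}{64}$ at which some $P_{s,y}$, $(s,y)\in D$, touches $V$ form a set of measure at least $c$.*

*Proof.* The derivatives of $P_{s,y}$ are bounded by $9C_1$ on the cylinder. Set $\varepsilon_1=1+9C_1(1+d\Lambda)$ and $k_1=9C_1+C_1\varepsilon_1$. Let $Z$ be the compact set of all $(s,y,t,x)$ such that $(s,y)\in D$, $t\le\frac{63}{64}$, and $P_{s,y}$ touches $V$ at $(t,x)$.

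*Step 1: $Z$ projects onto $D$.* By Lemma 3.5 and (P3) with $\rho=\frac18$, there is $x'\in B_{1/8}$ with $V(\frac{63}{64},x')<C_1/64$. At that point, $P_{s,y}\ge23C_1/64$. Since $P_{s,y}<0$ at time $0$, it touches $V$ before time $\frac{63}{64}$.

*Step 2: for fixed $y$, $s$ is a Lipschitz function of $t$ on $Z$.* Let $(s_i,y,t_i,x_i)\in Z$ with $t_1\le t_2$. Evaluating both paraboloids at $(t_1,x_1)$ gives $s_1\le s_2$. By (P1) and (4.3),

$$
V(t,x)\ge P_{s_1,y}(t_1,x)-(4d\Lambda C_1+2)(t-t_1)\qquad\text{for }t\ge t_1.
$$

At $(t_2,x_2)$ this yields $s_2-s_1\le(4d\Lambda+2)(t_2-t_1)$.

*Step 3: for fixed $t$, $y$ is a Lipschitz function of $x$ on $Z$.* This is an analogue of the $C^{1,1}$ bound for convex envelopes in [9, Chapter 3]. Let $(s_i,y_i,t,x_i)\in Z$ with $y_1\ne y_2$, and write $P_i=P_{s_i,y_i}$.

Suppose first that $|x_1-x_2|<\rho\le\frac1{13}$. The difference $P_2-P_1$ is an affine function of $x$ alone. Its gradient is $4C_1(y_2-y_1)$, and it is nonnegative at $x_2$. Put $x_3=x_2+2\rho\,(y_2-y_1)/|y_2-y_1|$. Then

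$$
V-P_1\ge P_2-P_1\ge4C_1|y_1-y_2|\rho\qquad\text{on }\{t-\rho^2\}\times B(x_3,\rho).
$$

By (4.3), the cylinder $[t-\rho^2,t]\times\overline B(x_3,10\rho)$ lies in $[0,t]\times\overline B_2$. On it, $V-P_1\in\Sigma(\,\cdot\,;\varepsilon_1,C_1\varepsilon_1)$ by (P2). This function vanishes at $(t,x_1)$, and $|x_1-x_3|\le3\rho$. Lemma 3.5 and (P3) therefore force $4|y_1-y_2|<\varepsilon_1\rho$.

Letting $\rho\downarrow|x_1-x_2|$ gives $|y_1-y_2|\le\varepsilon_1|x_1-x_2|$. When $|x_1-x_2|\ge\frac1{13}$, the same bound holds because $|y_1-y_2|\le\frac14$.

*Step 4.* Let $\pi$ denote the coordinate projections. Apply Fubini's theorem twice, first with Step 2 and then with Step 3:

$$
|D|=|\pi_{s,y}Z|\le(4d\Lambda+2)\,|\pi_{t,y}Z|\le(4d\Lambda+2)\,\varepsilon_1^d\,|\pi_{t,x}Z|.\qquad∎
$$

**Proof of Proposition 4.3.** For $a\ge1$, let $\mathcal C(a)$ be the set of points of $Q$ at which $V$ is touched by a polynomial $P$ of degree at most two with $|P|,|\partial_tP|,|\nabla P|,|\nabla^2P|\le a$ on $Q$. These sets are compact and increase with $a$, and $V\le a$ on $\mathcal C(a)$.

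Suppose that $V(1,\bar x)<1$ for some $\bar x\in\overline B_{1/8}$. The polynomial $4(t-\frac34-2|x-\bar x|^2)$ then touches $V$ at a point $(t^*,x^*)$ with $t^*\ge\frac34$ and $|x^*-\bar x|^2\le\frac18$. So $(t^*,x^*)\in\mathcal C(a_*)$ for a universal $a_*\ge1$, and

$$
|x^*-x_0|^2\le\tfrac12\le t^*-t_0\qquad\text{for all }(t_0,x_0)\in Q^-. \tag{4.4}
$$

Let $a\ge a_*$ and $\varepsilon=(2+d\Lambda)a$, and assume that $k_0\ge a+k_1\varepsilon$. Given $(t_0,x_0)\in Q^-\setminus\mathcal C(a)$, let $\rho$ be the smallest number such that

$$
\Pi_\rho=\{(t,x):|x-x_0|^2\le t-t_0\le\rho^2\}
$$

meets $\mathcal C(a)$. By (4.4), $\rho$ exists and $0<\rho^2\le1-t_0$. By minimality, the intersection lies at time $t_0+\rho^2$.

Let $P$ be a touching polynomial at a point of this intersection. By (P2) and (P3), Lemma 4.7 applies to

$$
(V-P)(t_0+\rho^2t,x_0+\rho x)/(\varepsilon\rho^2).
$$

Scaling back and using (4.3), we obtain a subset of $\Pi_\rho\cap\{t<t_0+\rho^2\}$ of measure at least $c\rho^{d+2}$. At each of its points, $V$ is touched by a polynomial

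$$
P+\varepsilon C_1\big(t-t_0-\rho^2s-2|x-x_0-\rho y|^2\big).
$$

The touching holds relative to the whole of $Q$: for $t\le t_0+\rho^2$ we have $P\le V$, and the added term is negative outside $\Pi_\rho$. Hence, for a universal $C_2>1$,

$$
\big|\Pi_\rho\cap\big(\mathcal C(C_2a)\setminus\mathcal C(a)\big)\big|\ge c\rho^{d+2}.
$$

The set $\Pi_\rho$ lies in the closed ball of centre $(t_0,x_0)$ and radius $\rho$ for the metric $\max(|x-x'|,|t-t'|^{1/2})$. Vitali's covering lemma gives a universal $C_3$ such that

$$
|Q^-\setminus\mathcal C(a)|\le C_3\,|\mathcal C(C_2a)\setminus\mathcal C(a)|.
$$

Sum this over $a=C_2^ia_*$ for $0\le i<N$. The sets on the right are disjoint, so

$$
N\,|Q^-\setminus\mathcal C(C_2^Na_*)|\le C_3|Q|.
$$

Choose $N>2C_3|Q|/|Q^-|$. Then choose $k_0>C_2^Na_*$ large enough for these $N$ steps to be valid. We find that $V<k_0$ on more than half of $Q^-$, a contradiction. ∎

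**Proof of Proposition 4.4.**

*Step 1: geometry.* Let $d_G$ be the distance to $\partial G$, and let $G_\rho=\{x\in\overline G:d_G(x)\ge\rho\}$. Fix $\rho_0>0$ so small that:

- $d_G$ is $C^2$ with $|\nabla^2d_G|\le1/\rho_0$ on $\{d_G\le2\rho_0\}$;
- $G_{\rho_0}$ is the closure of a connected $C^2$ domain.

Fix $y_0\in G_{\rho_0}$. Fix $\ell$ such that every point of $G_{\rho_0}$ is joined to $y_0$ by a path in $G_{\rho_0}$ of length at most $\ell$.

For $0\le s\le\ell$, let $E(s)$ be the set of points joined to $y_0$ by such a path of length at most $s$. For $\ell\le s<\ell+\rho_0$, let $E(s)=G_{\ell+\rho_0-s}$. If $s<s'$, every point of $E(s')$ is within distance $s'-s$ of $E(s)$.

*Step 2: scales.* Set $\ell'=\ell+2\rho_0$ and $k=\max(8k_0,24/\rho_0,64\ell')$, so that $k\ge16$. Choose $q_*\in(0,1]$ with $k\omega(q_*)\le\delta$. Fix $t_0\ge0$, and write $M=M(t_0)$. By Lemma 3.4 we may assume that $M>0$. Define

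$$
q_j=C_1^{-j}\min(M,q_*),\qquad r_j=\frac{q_j}{k\,\omega(q_j)},\qquad a_j=r_j^2\,\omega(q_j)=\frac{q_jr_j}k .
$$

Then $r_{j+1}\le r_j\le1/k$ and $a_j\ge C_1a_{j+1}$. By (2.1),

$$
\int_{q_j}^{q_0}\frac{dq}{\omega(q)}\le k\log C_1\sum_{i<j}r_i. \tag{4.5}
$$

In particular, the Osgood condition gives $\sum r_j=\infty$.

The functions $w-\min w(t_0,\cdot)$ and $\max w(t_0,\cdot)-w$ are upper functions with sum $M$. They are nonnegative for $t\ge t_0$, by Lemma 3.4. One of them, call it $W$, is at least $M/2$ on at least half of $[t_0,t_0+16r_0^2]\times\overline B(y_0,r_0)$.

For $t\ge t_0$ and $y\in\overline G$, consider

$$
W_j(\tau,\xi)=W(t+r_j^2\tau,y+r_j\xi)/a_j .
$$

A test function for $W_j$ with $|\nabla\phi|,|\nabla^2\phi|\le k$ corresponds to a test function for $W$ with gradient at most $q_j\le\delta$ and Hessian at most $k\omega(q_j)\le\delta$. By (3.2),

$$
\partial_\tau\phi\ge\mathcal M^-(\nabla^2\phi)-1 \tag{4.6}
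$$

at every local minimum of $W_j-\phi$ with $\tau>0$ at which such a $\phi$ is inward.

*Step 3: positivity on one ball.* Centre $W_0$ at $(t_0,y_0)$, and let $V(\tau,\xi)=W_0(64\tau,8\xi)/64$. Since $24r_0\le\rho_0$, we have $V\in\Sigma(Q;1,k/8)\subset\Sigma(Q;1,k_0)$. On at least half of $Q^-$,

$$V\ge\frac{M}{128a_0}\ge\frac{k^2}{128}\ge k_0.$$

Proposition 4.3 gives $W(t_1,\cdot)\ge64a_0$ on $B(y_0,r_0)$, where $t_1=t_0+64r_0^2$.

*Step 4: propagation inside $G$.* Put $s_1=0$ and, for $j\ge1$, $s_{j+1}=s_j+r_j$ and $t_{j+1}=t_j+r_j^2$. Let $J$ be the first index $j\ge1$ with $s_j\ge\ell+\rho_0-12r_j$. It is finite because $\sum r_j=\infty$, and by minimality $s_J<\ell+\rho_0$. We claim that, for $1\le j\le J$,

$$
W(t_j,\cdot)\ge C_1a_j\quad\text{on }B(y,r_j)\cap\overline G,\qquad\text{for all }y\in E(s_j). \tag{4.7}
$$

For $j=1$ this is Step 3. Suppose that it holds for some $j<J$. Then $E(s_j)\subset G_{12r_j}$, so Lemma 3.5 applies to $W_j$ centred at $(t_j,y)$, for every $y\in E(s_j)$. It gives

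$$W(t_{j+1},\cdot)\ge a_j\ge C_1a_{j+1}\quad\text{on }B(y,8r_j).$$

By Step 1, these balls cover $B(y',r_{j+1})$ for every $y'\in E(s_{j+1})$. This proves (4.7). In particular, $W(t_J,\cdot)\ge C_1a_J$ on $G_{12r_J}$.

*Step 5: the boundary.* Centre $W_J$ at $(t_J,y_0)$. Let $\tilde d$ be the distance to the boundary of the rescaled domain, and put

$$\psi=\tilde d-12+\tfrac{49}4\tau.$$

Since $13r_J\le\rho_0$, the barrier $\phi_\psi$ satisfies (3.3). By Step 4, $\phi_\psi\le W_J$ at $\tau=0$.

Suppose that $W_J-\phi_\psi+\gamma/(1-\tau)$ has a negative minimum for some $\gamma>0$. At that point $\tau>0$ and $\phi_\psi>0$, so $\psi>0$. If the point is on the boundary, then also $\psi\le\frac14$. Hence $\theta'(\psi)>0$, and the test function is inward. In all cases, (4.6) contradicts (3.3).

Thus $W_J\ge\phi_\psi$. At $\tau=1$ we have $\psi\ge\frac14$ everywhere, so $W(t_{J+1},\cdot)\ge a_J$ on $\overline G$.

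*Step 6: conclusion.* We have $\sum_{j=0}^Jr_j=r_0+s_J+r_J\le\ell'$. Therefore $t_{J+1}-t_0\le64\ell'/k\le1$, and Lemma 3.4 gives $M(t_0+1)\le M-a_J$. By (4.5) and (2.1),

$$
\int_{a_J}^{q_0}\frac{dq}{\omega(q)}\le k\ell'\log C_1+kr_J\log\frac k{r_J}\le k\ell'\log C_1+k^2=:A.
$$

Hence $a_J\ge\Theta_A(q_0)$. The constant $A$ depends only on $G,\nu,\Lambda$. ∎

### 4.4 Optimality

The theorem is already sharp for the semilinear problem

$$
\partial_tu=\Delta u+H(x,\nabla u)\ \text{ in }B_1,\qquad \partial_nu=0\ \text{ on }\partial B_1. \tag{4.8}
$$

**Theorem 4.8.** *There is $\alpha=\alpha(d)>0$ with the following property. For every modulus $\omega$, there is a function $H$ satisfying the conditions of Lemma 3.1, with $H(\cdot,0)=0$, such that:*

1. *If (1.5) fails, then (4.8) has a nonconstant stationary solution, in addition to the constant ones.*

2. *If (1.5) holds, then there are a solution $u$ of (4.8) and a constant $T_1\ge0$ such that*
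$$
\|u(T,\cdot)-L\|\ge\alpha R_\alpha(T_1+T/\alpha)\qquad\text{for all }T\ge0,\ L\in\mathbb R.
$$

*Proof.* 1. Let $\Phi$ be the inverse of $q\mapsto\int_0^qd\xi/\omega(\xi)$. It is $C^1$, with $\Phi(0)=0$ and $\Phi'=\omega(\Phi)$. Take a nonzero $\psi\in C_c^\infty((\frac12,1))$ with $\psi\ge0$. Put $P=\Phi(\varepsilon\psi)$ and $U(x)=\int_0^{|x|}P(r)\,dr$.

We have $q/\omega(q)\le\int_0^qd\xi/\omega(\xi)\to0$ as $q\to0$. So, for small $\varepsilon>0$,

$$
|\Delta U|\le\varepsilon|\psi'|\,\omega(P)+2(d-1)P\le\omega(P)=\omega(|\nabla U|).
$$

Let $H(x,p)$ be the projection of $-\Delta U(x)$ onto the interval $[-\omega(|p|),\omega(|p|)]$. This function has modulus $\omega$ in $p$, and $|H(x,p)-H(y,p)|\le|\Delta U(x)-\Delta U(y)|$. By construction, $\Delta U+H(x,\nabla U)=0$, and $\nabla U=0$ near $\partial B_1$.

2\. Let $H(x,p)=\chi(x_1)\,\omega(|p|)$, where $\chi(\xi)=\max(-1,\min(4\xi,1))$. With $e_1$ the first basis vector, put

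$$
\psi(x)=c\,\big(1-16|x-e_1/2|^2\big)_+^3,
$$

where $c=c(d)>0$ is so small that $|\nabla\psi|,|\Delta\psi|\le1$. Then $\chi=1$ on the support of $\psi$. Since $\Delta\psi\ge0$ near the edge of the support, we can fix $\alpha>0$ such that $2\alpha<\max\psi$ and $\Delta\psi\ge0$ on $\{\psi\le2\alpha\}$.

Now let $\Phi:[0,\infty)\to(0,1]$ be the inverse of $q\mapsto\int_q^1d\xi/\omega(\xi)$, so that $\Phi'=-\omega(\Phi)\le-\Phi$. Define

$$
\tau(0)=0,\qquad \tau'=\frac{\Phi(\tau+2\alpha)}{\Phi(\tau)-\Phi(\tau+2\alpha)},\qquad U(t,x)=\int_0^{\psi(x)}\Phi(\tau(t)+\xi)\,d\xi .
$$

The function $\tau$ exists for all times, since $0<\tau'\le(e^{2\alpha}-1)^{-1}$. Write $\Phi_*=\Phi(\tau+\psi)$. By concavity, $\omega(\Phi_*|\nabla\psi|)\ge|\nabla\psi|^2\omega(\Phi_*)$. Hence

$$
\Delta U+H(x,\nabla U)\ge\Phi_*\Delta\psi,\qquad \partial_tU=-\tau'\big(\Phi(\tau)-\Phi_*\big).
$$

Where $\psi\le2\alpha$, we have $\partial_tU\le0\le\Phi_*\Delta\psi$. Elsewhere, $\partial_tU\le-\Phi(\tau+2\alpha)\le-\Phi_*\le\Phi_*\Delta\psi$. So $U$ is a classical subsolution.

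Let $h$ be odd in $x_1$ and equal to $U(0,\cdot)$ for $x_1\ge0$. By uniqueness, the corresponding solution $u$ is odd in $x_1$. In particular, $u=U=0$ on $\{x_1=0\}$. As in Lemma 3.4, testing with $U-\beta|x|^2-\gamma/(T-t)$ shows that $u\ge U$ on $\{x_1\ge0\}$. By oddness, for every $L$,

$$
\|u(t,\cdot)-L\|\ge\max u(t,\cdot)\ge\mu(t):=\int_0^{2\alpha}\Phi(\tau(t)+\xi)\,d\xi.
$$

Let $y=\min(1,\mu/\alpha)$. Then $y\ge\Phi(\tau+\alpha)$, and therefore

$$
\mu'=-\Phi(\tau+2\alpha)=-\Theta_\alpha\big(\Phi(\tau+\alpha)\big)\ge-\Theta_\alpha(y).
$$

Thus $y'\ge-\Theta_\alpha(y)/\alpha$ almost everywhere. Integrating gives $y(T)\ge R_\alpha(T_1+T/\alpha)$, where $R_\alpha(T_1)=y(0)$. ∎

**Remark 4.9.** For $\omega(q)=Kq$, the lower bound is a multiple of $\exp(-\alpha^{-1}e^{-\alpha K}T)$. So the exponent $\eta$ must be exponentially small in $K$, as it is in Theorem 4.2.

If $\omega(q)/q$ is unbounded near $0$, then (2.1) gives $\Theta_\alpha(s)/s\le e^{-\alpha\omega(s)/s}\to0$ as $s\to0$. Hence $R_\alpha'/R_\alpha\to0$, and no exponential rate holds.

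## 5 Application to an ergodic control problem

In [14], the control acts only on the drift and the domain is convex. Here it may also act on the diffusion, and $G$ is any bounded connected domain of class $C^3$.

Let $U$ be a compact subset of a Euclidean space.

**Hypothesis 5.1.** The functions $\sigma$, $b$ and $c$ are continuous on $\overline G\times U$, and Lipschitz in $x$ uniformly in the control. We have $2\nu I\le\sigma\sigma^T\le2\Lambda I$, and $|b|\le K$ for some $K\ge1$. The functions $g$ and $h$ are Lipschitz.

Let $W$ be a Brownian motion. For a progressively measurable $U$-valued control $a$, let $X$ be the reflected diffusion in $\overline G$, with boundary local time $l$, given by

$$
dX_t=b(X_t,a_t)\,dt+\sigma(X_t,a_t)\,dW_t-n(X_t)\,dl_t,\qquad X_0=x.
$$

The finite horizon cost is

$$
J^T(x,a)=\mathbb E\Big[\int_0^Tc(X_t,a_t)\,dt+\int_0^Tg(X_t)\,dl_t+h(X_T)\Big].
$$

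We use the standard dynamic programming characterization (see [7] and the discussion in [10, Section 2]). It states that $u(T,x)=\inf_aJ^T(x,a)$ is the viscosity solution of (1.1) with

$$
F=\inf_{a\in U}\Big\{\tfrac12\operatorname{Tr}\big(\sigma\sigma^T(x,a)X\big)+\langle b(x,a),p\rangle+c(x,a)\Big\},\qquad\Gamma=\langle p,n\rangle-g.
$$

**Theorem 5.1.** *Under Hypothesis 5.1, let $(v,\lambda)$ solve (1.2). Then $\liminf_{T\to\infty}J^T(x,a)/T\ge\lambda$ for every control $a$. Moreover, there is $L\in\mathbb R$ such that*

$$
\Big|\inf_aJ^T(x,a)-\lambda T-v(x)-L\Big|\le\operatorname{osc}(h-v)\,\exp\big(1-e^{-AK}T\big)
$$

*for all $x\in\overline G$ and $T\ge0$. In particular, the exponent does not depend on the costs $c$, $g$ and $h$.*

*Proof.* Lemma 3.1 applies with $\omega(q)=Kq$, so item 3 of Theorem 4.2 gives the estimate. The first claim follows on dividing by $T$. ∎
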